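\documentclass[eqsecnum,prb,nobibnotes]{revtex4}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lemm}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{defn}{section}
\renewcommand{\thedefn}{\arabic{section}.\arabic{defn}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gram}{Gram}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Kom}{\mathcal{K}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Vp}{\overline{V}_{\!+}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\skp}[2]{( #1 \,|\, #2 )}

\begin{document}

\title{The mass-spin spectrum of commutators and
the problem of Lie fields in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the representation of the Poincar\'e group which the commutator of a
Wightman field generates from the vacuum. In three or more space-time dimensions,
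any polynomial relation between the mass and spin Casimir operators in this
representation forces the field to be a generalized free field. This settles
Greenberg's problem of Lie fields in these dimensions, for any finite number of
Bose and Fermi fields of arbitrary spin. Examples in an appendix show the limits
of the result.
\end{abstract}

\maketitle

\section{Introduction}

Many exactly solvable quantum field theories are specified by commutation
relations. In the simplest case the commutator of two fields is a multiple of the
identity, and one obtains the \emph{generalized free fields}. In two space-time
dimensions one can go much further: chiral currents and stress tensors have
commutators which are linear in the fields, and the resulting Kac-Moody and
Virasoro algebras determine large classes of nontrivial models.

The question whether such structures exist in physical space-time is older than
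these examples. In 1961, Greenberg~\cite{Gre61} proposed to look for
\emph{Lie fields}, that is, for Wightman fields which obey relations of the form
\begin{equation} \label{liefield}
  [\phi_a(x),\phi_b(y)] = \Delta_{ab}(x-y)
  + \sum_{j=1}^{n} \int c_{ab}^{\,j}(x,y,z)\,\phi_j(z)\,dz ,
  \qquad a,b=1,\ldots,n .
\end{equation}
The kernels $c_{ab}^{\,j}$ may be spread out over space-time, so that
\eqref{liefield} is considerably more flexible than a current algebra.
Lowenstein~\cite{Low67} showed that the relations are algebraically consistent for
a scalar field, and gave a Poincar\'e covariant Hilbert space example, though not
one of positive energy. Greenberg~\cite{Gre68} found that Lie fields do not lead to
scattering. In 1976, Baumann~\cite{Bau76} combined the Jacobi identity with the
spectrum condition and proved that there is no nontrivial \emph{scalar} Lie field
in more than two dimensions.

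To our knowledge, this has remained the best general result; compare the account in
Ref.~\onlinecite{BNRT08}. It leaves out the candidates suggested by two-dimensional
experience, namely systems of vector, tensor and spinor fields. Nor does it cover
commutators which close on finitely many \emph{further} fields, such as the
composite fields in a $W$-algebra. Related theorems rest on hypotheses of a
different kind: on a multiple commutator being a multiple of the
identity,\cite{Bau75} on the Klein-Gordon equation,\cite{BLR22} or on conformal
covariance together with a first order field equation.\cite{FK16} In conformal
theories, operators of large spin are also known to be required by crossing
symmetry,\cite{FKPS13,KZ13,PQR23} but these arguments depend on the conformal
block expansion.

Our approach does not use the Lie structure. The vectors which finitely many fields
create from the vacuum carry only finitely many spins. Hence \eqref{liefield}
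implies
\begin{equation} \label{relationintro}
  Q(W^2,P^2)\,[\phi_a^\ast(x),\phi_b(y)]\,\Omega = 0
\end{equation}
for some nonzero polynomial $Q$ in the Pauli-Lubanski invariant $W^2$ and the
squared mass $P^2$. As in the Jost-Schroer theorem,\cite{SW} locality turns this
equation between vectors into one between operators. We may therefore evaluate it
in states of bounded energy, where the expectation value of the commutator is a
structure function of deep inelastic scattering. The equation spreads the zeros
which the spectrum condition imposes on this function. We then exploit the
positivity of structure functions, a property familiar from the work of
Nachtmann.\cite{Nac73}

We obtain the following results in $d \geq 3$ space-time dimensions.

\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\item
A field which satisfies \eqref{relationintro} for \emph{any} polynomial $Q \neq 0$
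is a generalized free field (Theorem~\ref{mainthm}). For all other fields, the
joint spectrum of $W^2$ and $P^2$ in the commutator is Zariski dense in the plane.
In particular, it cannot be made up of finitely many spins, finitely many masses
and finitely many polynomial Regge trajectories.

\item
Every finite system of Lie fields, Bose or Fermi and of arbitrary spin, consists of
generalized free fields. It is enough that the commutator of each field with its
adjoint, applied to the vacuum, lies in the closed subspace created linearly by
fields of finitely many Lorentz types (Theorem~\ref{liethm}).

\end{enumerate}

Only the Wightman axioms are assumed. We need no mass gap, no particle
interpretation, no energy bounds and no regularity of the kernels $c_{ab}^{\,j}$.

Section~\ref{condsec} formulates the hypothesis and converts it into a differential
equation. In Sec.~\ref{vanishsec} we deduce that the field, applied to a state of
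bounded energy, vanishes at large spacelike momenta. This is shown in
Sec.~\ref{commsec} to make the commutator a multiple of the identity. Lie fields
are treated in Sec.~\ref{liesec}, and open questions in Sec.~\ref{outlooksec}. The
Appendix contains two examples.

\section{A condition on the mass-spin spectrum} \label{condsec}

We work on Minkowski space $\R^d$, $d \geq 3$, with signature $(+,-,\ldots,-)$.
The Minkowski product is written $p \cdot x$, and $p^2 = p \cdot p$, while $|p|$
is a Euclidean norm. We assume the Wightman axioms.\cite{SW} Thus the Hilbert space
$\Hil$ carries a continuous unitary representation $U$ of the twofold cover of the
connected Poincar\'e group, with generators $P_\mu$ and $M_{\mu\nu}$. The spectrum
of $P$ lies in the closed forward cone $\Vp$, and the translation invariant vectors
are the multiples of the vacuum $\Omega$.

A \emph{field} $\phi = (\phi_a)$ is a finite multiplet of operator valued tempered
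distributions which transforms under a finite-dimensional representation of the
Lorentz group or its cover. The theory may contain any number of fields. It
contains the adjoint $\phi^\ast$ of each, and $\Omega$ is cyclic for the fields
taken together. Every field is of Bose or of Fermi type. The bracket
$[\,\cdot\,,\cdot\,]$, called the commutator throughout, means the anticommutator
if both entries are of Fermi type; it vanishes at spacelike distances. We say that
$\phi$ is a \emph{generalized free field} if all commutators between components of
$\phi$ and $\phi^\ast$ are multiples of the identity.

Let $\Dom$ be the linear span of $\Omega$ and the vectors
$\int F(x_1,\ldots,x_n)\,\phi_1(x_1)\cdots\phi_n(x_n)\Omega\,dx$, where the $\phi_j$
are field components and $F \in \Sch(\R^{nd})$. These vectors depend continuously
on $F$, and they are smooth for $U$. The subspace $\Dom_c \subset \Dom$ of vectors
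with compact momentum support is dense in $\Hil$. We shall use the following
consequence of the Reeh-Schlieder theorem (Theorem 4-3 in Ref.~\onlinecite{SW}).

\medskip\noindent
(RS) \emph{A polynomial in the fields with compactly supported test functions which
annihilates $\Omega$ vanishes on $\Dom$.}
\medskip

Fourier transforms are defined by
$\phi_a(x) = \int e^{ip\cdot x}\,\tilde\phi_a(p)\,dp$, and $\tilde\phi_a^\ast$
denotes the transform of $\phi_a^\ast$. We put
$\phi_a[h] := \int h(p)\,\tilde\phi_a(p)\,dp$. This operator transfers momenta in
$\supp h$, and its adjoint transfers momenta in $-\supp h$. Its translate by $x$ is
$\phi_a[h_x]$, where $h_x(p) := e^{ip\cdot x}h(p)$.

The Casimir operators that concern us are $P^2$ and
\begin{equation} \label{casimir}
  W^2 := \sum_{\lambda<\mu<\nu} W_{\lambda\mu\nu}W^{\lambda\mu\nu},
  \qquad
  W_{\lambda\mu\nu} := P_\lambda M_{\mu\nu} + P_\mu M_{\nu\lambda} + P_\nu M_{\lambda\mu}.
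\end{equation}
Both are symmetric on $\Dom$, leave it invariant, and commute with $U$. For $d=4$,
the operator $W^2$ takes the value $m^2 j(j+1)$ in the representation of mass $m>0$
and spin $j$.

Given a field $\phi$, we write its commutator in terms of a total momentum $r$ and
a relative momentum $q$,
\begin{equation} \label{Kdef}
  K_{ab}(r,q) := \big[\tilde\phi_a^\ast(\tfrac{r}{2}-q),\,\tilde\phi_b(\tfrac{r}{2}+q)\big],
  \qquad
  K(F) := \sum_{a,b}\int F_{ab}(r,q)\,K_{ab}(r,q)\,dr\,dq ,
\end{equation}
where $F$ is a matrix of Schwartz functions. The vectors $K(F)\Omega$ span a closed
$U$-invariant subspace $\Kom_\phi$, the \emph{commutator space} of $\phi$.

\begin{defn} \label{algdef}
A field $\phi$ has an \emph{algebraic commutator} if there is a nonzero polynomial
$Q(w,s)$ such that
\begin{equation*}
  Q(W^2,P^2)\,K(F)\,\Omega = 0 \qquad \text{for all } F .
\end{equation*}
\end{defn}

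The fields $\phi$ and $\phi^\ast$ give rise to the same set of vectors $K(F)\Omega$,
so the condition holds for both or for neither. Symmetric Casimir operators are
essentially self-adjoint on the smooth vectors, with commuting
closures.\cite{NS59} The condition therefore holds whenever the joint spectrum of
$W^2$ and $P^2$ on $\Kom_\phi$ is contained in an algebraic curve.

Suppose now that $\phi$ has an algebraic commutator. Write
$Q(w,s) = s^j Q_1(w,s)$ with $j \geq 0$ and $Q_1(\,\cdot\,,0) \not\equiv 0$. A vector
annihilated by a power of $P^2$ is annihilated by $P^2$, so that
\begin{equation} \label{Qone}
  P^2\,Q_1(W^2,P^2)\,K(F)\,\Omega = 0 .
\end{equation}
We express this relation as a differential equation. Below, $\Gram(r,q,\xi)$ is the
determinant of the matrix of Minkowski products of the three vectors, and covectors
are identified with vectors by means of the metric.

\begin{lemm} \label{pdelemma}
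There is a square matrix $L$ of differential operators of second order in $q$, with
coefficients polynomial in $(r,q)$ and with principal symbol $\Gram(r,q,\xi)$ times
the unit matrix, which has the following property. For every $\Phi \in \Dom$, the
distribution $u_{ab}(r,q) := r^2\,\skp{\Phi}{K_{ab}(r,q)\Phi}$ satisfies
\begin{equation} \label{pde}
  Q_1(L,r^2)\,u = 0 .
\end{equation}
\end{lemm}

\begin{proof}
By covariance, $P_\mu K(F)\Omega = K(r_\mu F)\Omega$ and
$M_{\mu\nu}K(F)\Omega = K(m_{\mu\nu}F)\Omega$. With a suitable sign convention for
$M_{\mu\nu}$,
\begin{equation}
  m_{\mu\nu} = i\Big( r_\mu\frac{\partial}{\partial r^\nu} - r_\nu\frac{\partial}{\partial r^\mu}
  + q_\mu\frac{\partial}{\partial q^\nu} - q_\nu\frac{\partial}{\partial q^\mu}\Big) + S_{\mu\nu},
\end{equation}
where the $S_{\mu\nu}$ are constant matrices. The derivatives with respect to $r$
cancel in the cyclic sum \eqref{casimir}. Hence $W_{\lambda\mu\nu}$ acts on $F$ as an
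operator of first order in $q$, with scalar principal symbol
$\pm(r\wedge q\wedge\xi)_{\lambda\mu\nu}$. By the Cauchy-Binet formula, $W^2$ acts
as an operator $L'$ with principal symbol $\Gram(r,q,\xi)$. It commutes with
functions of $r$.

According to \eqref{Qone}, the operator $K\big(r^2Q_1(L',r^2)F\big)$ annihilates
$\Omega$. Assume that $F$ has compact support in position space. Differential
operators with polynomial coefficients preserve this property, so the operator
vanishes on $\Dom$ by (RS). Such $F$ are dense in Schwartz space. Taking the
expectation value in $\Phi$, we obtain \eqref{pde}, with $L$ the transpose of $L'$.
\end{proof}

\section{Vanishing at large spacelike momenta} \label{vanishsec}

Throughout this section, $\phi$ has an algebraic commutator and $\Phi \in \Dom_c$ is
fixed. We will show that $\tilde\phi_b(p)\Phi$ vanishes once $-p^2$ is large. To
this end, we first locate a region where $u$ vanishes because of the spectrum
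condition. We then enlarge this region by means of \eqref{pde}, and finally use
positivity.

Let $\Delta$ be the momentum support of $\Phi$, and let $\Sigma := \Vp - \Delta$,
which is a closed set. The distributions $\tilde\phi_b(p)\Phi$ and
$\tilde\phi_a^\ast(p)\Phi$ have support in $\Sigma$. On the support of $u$ we
therefore have
\begin{equation} \label{usupport}
  r \in \Delta-\Delta, \qquad
  \tfrac{r}{2}+q \in \Sigma \quad\text{or}\quad \tfrac{r}{2}-q \in \Sigma .
\end{equation}
In particular, $q$ stays within a bounded distance of $\Vp \cup (-\Vp)$. Fix three
linearly independent timelike unit vectors $e_1,e_2,e_3$. Then $q$ is bounded on
$\supp u \cap \{e_i\cdot q=0\}$. The set $\Sigma\cap(-\Sigma)$ is bounded as well.
Hence there is $c>0$ such that
\begin{align}
  & (r,q) \notin \supp u
  && \text{if } q^2<-c \text{ and } e_i\cdot q=0 \text{ for some } i,
  \label{initial} \\
  & k \notin \Sigma\cap(-\Sigma)
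  && \text{if } k^2<-c .
  \label{onesided}
\end{align}

For $e \in \{e_1,e_2,e_3\}$ and $t\in\R$, we define
\begin{equation}
  \Gamma_e(t;r,q) := \big((e\cdot r)^2-r^2\big)\big(t^2-q^2\big)
                     - \big((e\cdot r)\,t - r\cdot q\big)^2 .
\end{equation}
This function depends on $q$ only through $q^2$ and $r\cdot q$. If $\mathbf{r}$ and
$\mathbf{q}$ are the spatial parts of $r$ and $q$ in the rest frame of $e$, then
\begin{equation} \label{gramspatial}
  \Gamma_e(e\cdot q;r,q) = \Gram(r,q,e)
  = |\mathbf{r}|^2|\mathbf{q}|^2-(\mathbf{r}\,\mathbf{q})^2 ,
\end{equation}
which is positive exactly if $r,q,e$ are linearly independent. Let
\begin{equation}
  Z_e := \big\{ (r,q) \;\big|\; q^2<-c,\;\;
  \Gamma_e(t;r,q)>0 \text{ for all $t$ in the closed interval between $0$ and $e\cdot q$} \big\},
\end{equation}
and $Z := Z_{e_1}\cup Z_{e_2}\cup Z_{e_3}$. These sets are open, and they are
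invariant under $r\mapsto\lambda r$ for $\lambda>0$. Moreover,
\begin{equation} \label{orthogonal}
  (r,k)\in Z \qquad \text{if } k^2<-c,\quad r\neq0,\quad r\cdot k=0 .
\end{equation}
Indeed, $r$ and $k$ then span a plane, and some $e=e_i$ lies outside this plane.
Since $r \cdot k = 0$, the function $\Gamma_e(t;r,k)$ is affine in $t^2$. It equals
$-k^2|\mathbf{r}|^2>0$ at $t=0$, and it is positive at $t=e\cdot k$ by
\eqref{gramspatial}.

We use Holmgren's uniqueness theorem\cite{Holmgren} in the following form. Let $A$
be a square system of differential operators with real analytic coefficients, and
let $\tau$ be a real analytic function with $d\tau(z)\neq0$. Suppose that the
principal symbol of $A$ is invertible at $(z,d\tau(z))$. If a distribution solves
$Av=0$ near $z$ and vanishes there on the side $\tau<\tau(z)$, then it vanishes in
a full neighborhood of $z$.

\begin{lemm} \label{holmgrenlemma}
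Let $Y\subset\R^d$ be open, and let $A=\sum_{j=0}^n a_j(r^2)L^j$ with polynomials
$a_j$, where $a_n(r^2)\neq0$ for $r\in Y$. Let $v$ be a distribution with
$\supp v\subset\supp u$. If $Av=0$ on $Z\cap\{r\in Y\}$, then $v=0$ on this set.
\end{lemm}

\begin{proof}
We may assume $n \geq 1$. Suppose that $(\bar r,\bar q)\in Z_e\cap\supp v$ with
$\bar r\in Y$. By \eqref{initial}, $\bar t:=e\cdot\bar q$ is not zero. The
definition of $Z_e$ is unchanged if we replace $e$ with $-e$, so we may take
$\bar t>0$. Put
\begin{equation}
  J(r,q) := |r-\bar r|^2 + (q^2-\bar q^2)^2 + (r\cdot q-\bar r\cdot\bar q)^2 .
\end{equation}
Choose $\delta>0$ so small that $J(r,q)\leq\delta$ implies $r\in Y$, $q^2<-c$, and
$\Gamma_e(t;r,q)>0$ for all $t\in[0,\bar t\,]$. With some $\lambda>\bar t/\delta$,
consider the function
\begin{equation}
  \tau(r,q) := e\cdot q+\lambda J(r,q)
  \qquad\text{on}\qquad
  X := \supp v\cap\{J\leq\delta,\; e\cdot q\geq0\}.
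\end{equation}
The set $X\cap\{\tau\leq\bar t\,\}$ contains $(\bar r,\bar q)$. It is compact,
because $r$, $q^2$ and $e\cdot q$ are bounded on it. So $\tau$ attains its minimum
on $X$ at some point $z=(r,q)$.

At this point $J\leq\bar t/\lambda<\delta$ and $e\cdot q\leq\bar t$, while
$e\cdot q>0$ by \eqref{initial}. Consequently $z\in Z_e \cap \{r \in Y\}$, and $z$
is a local minimum of $\tau$ on all of $\supp v$. The gradient of $\tau$ with
respect to $q$ has the form $\xi=e+\alpha q+\beta r$ with real $\alpha,\beta$. Hence
\begin{equation}
  \Gram(r,q,\xi)=\Gram(r,q,e)>0 .
\end{equation}
Thus $d\tau(z)\neq0$, and the principal symbol $a_n(r^2)\Gram(r,q,\xi)^n$ of $A$ does
not vanish. Holmgren's theorem yields $z\notin\supp v$, a contradiction.
\end{proof}

The leading coefficient of $Q_1$ may vanish at $s=0$. For this reason, the lemma
has to be applied more than once.

\begin{lemm} \label{uvanishlemma}
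There is $\rho>0$ such that $u=0$ on $Z^\rho := Z\cap\{|r|<\rho\}$.
\end{lemm}

\begin{proof}
Let $a(s)$ be the coefficient of the highest power of $w$ in $Q_1(w,s)$. Choose
$\rho$ such that $a(r^2)\neq0$ whenever $|r|<\rho$ and $r^2\neq0$. By \eqref{pde}
and Lemma~\ref{holmgrenlemma}, the support of $u$ in $Z^\rho$ is contained in
$\{r^2=0\}$. As a tempered distribution, $u$ has finite order. Therefore
$u_j:=(r^2)^ju$ vanishes on $Z^\rho$ for large $j$.

Assume that $u_{j+1}=0$ on $Z^\rho$. Since $Q_1(w,s)-Q_1(w,0)$ is divisible by $s$,
we have on this set
\begin{equation}
  Q_1(L,0)\,u_j = Q_1(L,r^2)\,u_j = 0 .
\end{equation}
The polynomial $Q_1(\,\cdot\,,0)$ is not zero, so Lemma~\ref{holmgrenlemma} with
$Y=\{|r|<\rho\}$ gives $u_j=0$ on $Z^\rho$. Descending to $j=0$ proves the claim.
\end{proof}

We now prepare the positivity argument. A function on $\R^d$ will be called
\emph{essentially causal} if it is polynomially bounded and, on every closed cone
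whose nonzero elements are spacelike, is $O(|x|^{-n})$ for all $n$. The next lemma
is a standard consequence of locality.

\begin{lemm} \label{decaylemma}
Let $h\in C_c^\infty(\R^d)$ have support in $\{p^2<0\}$. Then
$x\mapsto\|\phi_b[h_x]\Phi\|$ is essentially causal.
\end{lemm}

\begin{proof}
Polynomial boundedness follows from temperedness. By linearity, it is enough to
consider a vector $B\Omega$, where $B$ is a monomial in the fields with Schwartz
kernel $F$. Write $\phi_b[h]=\phi_b(f)$, and let $f_x$ be the translate of $f$.

Given a cone as above, there is $\theta>0$ such that, for all $x \neq 0$ in the
cone, the balls of radius $\theta|x|$ around $0$ and around $x$ are spacelike
separated. Cut off $f$, and each variable of $F$, with a smooth function scaled to
the first ball. This changes every Schwartz seminorm by $O(|x|^{-n})$ for all $n$,
whereas translation by $x$ enlarges seminorms only polynomially. The operators with
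cutoff commute or anticommute. Hence
\begin{equation}
  \phi_b(f_x)B\Omega = \pm B\phi_b(f_x)\Omega + O(|x|^{-n}) .
\end{equation}
The first term on the right is zero, since $\supp h$ does not meet $\Vp$.
\end{proof}

\begin{lemm} \label{positivelemma}
Let $g\geq0$ be a smooth function on $\R^d$ which is essentially causal together
with all its derivatives. Suppose that the Fourier transform of $\Box g$ has support
in $\{r \,|\; |r\cdot k|\geq\epsilon|r|\}$, where $k$ is spacelike and $\epsilon>0$.
Then $g=0$.
\end{lemm}

\begin{proof}
Choose Lorentz coordinates $x=(t,\xv)=(t,x^1,x_\perp)$ in which $k$ points along the
$x^1$ axis, and put $y:=(t,x_\perp)$. Let $\pi(\xv)$ be a polynomial, and
$g_1:=\pi\,\Box g$. This function is essentially causal, and its Fourier transform
has support in the same cone. The integral
\begin{equation}
  I(y) := \int g_1(t,x^1,x_\perp)\,dx^1
\end{equation}
converges absolutely, with a bound polynomial in $y$.

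Let $f\in\Sch(\R^{d-1})$ have a Fourier transform of compact support not containing
$0$. Let $\zeta\in\Sch(\R)$ have a Fourier transform of compact support, and
$\zeta(0)=1$. On the support of the Fourier transform of $f(y)\zeta(x^1/T)$, the
norm $|r|$ is bounded away from zero, while $r\cdot k=O(1/T)$. Therefore
$\int g_1(x)f(y)\zeta(x^1/T)\,dx=0$ for large $T$. By dominated convergence,
$\int I f\,dy=0$. So the Fourier transform of $I$ is supported at the origin, and
$I$ is a polynomial. At fixed $t$, it tends to zero as $x_\perp\to\infty$ in
$\R^{d-2}$. Since $d\geq3$, it follows that $I=0$.

Integrating over $x_\perp$, we find $\int\pi(\xv)\,\Box g(t,\xv)\,d\xv=0$ for all $t$.
Apply this to $\pi=1$ and to $\pi=|\xv|^2$, and integrate by parts. For the moments
$m_0(t):=\int g\,d\xv$ and $m_2(t):=\int|\xv|^2g\,d\xv$, we obtain
\begin{equation}
  m_0''=0, \qquad m_2''=2(d-1)\,m_0 .
\end{equation}
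Being affine and nonnegative, $m_0$ is constant. Thus
$m_2(t)=(d-1)\,m_0\,t^2+O(t)$ as $t\to\infty$. On the other hand, for any $\eta>0$
the region $|\xv|\geq(1+\eta)t$ contributes $o(1)$ to $m_2(t)$. Since $g\geq0$, the
rest contributes at most $(1+\eta)^2t^2m_0$. We conclude that
\begin{equation} \label{speed}
  (d-1)\,m_0\leq m_0 .
\end{equation}
Hence $m_0=0$, and $g=0$.
\end{proof}

These lemmas combine to give the result announced at the start of the section.

\begin{prop} \label{softprop}
Let $\phi$ have an algebraic commutator. For every $\Phi\in\Dom_c$ there is $c>0$
such that $\tilde\phi_b(p)\Phi$ and $\tilde\phi_b^\ast(p)\Phi$ vanish for $p^2<-c$
and all $b$.
\end{prop}

\begin{proof}
It suffices to treat $\phi$, since $\phi^\ast$ satisfies the same hypothesis. Let $c$
be as above, and let $k^2<-c$. We show that $\tilde\phi_b(p)\Phi$ vanishes near $k$.
This is clear if $k\notin\Sigma$. Otherwise $-k\notin\Sigma$, by \eqref{onesided}.

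According to \eqref{orthogonal}, the compact set
$\{(r,k)\,|\;|r|=1,\;r\cdot k=0\}$ lies in the open set $Z$. We can therefore find
$\epsilon>0$ and an open ball $N\subset\{p^2<0\}$ around $k$, of diameter less than
$\rho$, such that $(-N)\cap\Sigma=\emptyset$ and
\begin{equation} \label{goodcone}
  (r,q)\in Z \qquad\text{if } q\in N \text{ and } |r\cdot k|<\epsilon|r| .
\end{equation}
For $h\in C_c^\infty(N)$, put $g(x):=\|\phi_b[h_x]\Phi\|^2$. Differentiating
$\phi_b[h_x]$ with respect to $x$ multiplies $h$ by a polynomial. So $g$ and all its
derivatives are essentially causal, by Lemma~\ref{decaylemma}.

Since $(-N)\cap\Sigma=\emptyset$, we have $\phi_b[h_x]^\ast\Phi=0$. Thus $g(x)$ is
the expectation value of $[\phi_b[h_x]^\ast,\phi_b[h_x]]$ in $\Phi$, and
\begin{equation}
  \Box g(x) = -\int e^{ir\cdot x}\,u_{bb}(r,q)\,
  \overline{h(q-\tfrac r2)}\,h(q+\tfrac r2)\,dr\,dq .
\end{equation}
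The test function in this formula has compact support in $\{|r|<\rho,\;q\in N\}$.
By \eqref{goodcone} and Lemma~\ref{uvanishlemma}, the Fourier transform of $\Box g$
vanishes for $|r\cdot k|<\epsilon|r|$. Lemma~\ref{positivelemma} now gives $g=0$,
and in particular $\phi_b[h]\Phi=0$.
\end{proof}

\section{Determining the commutator} \label{commsec}

Classical theorems of Dell'Antonio, Robinson and
Greenberg\cite{DA61,Rob62,Gre62} identify a field as generalized free if its Fourier
transform vanishes, as an operator, in suitable regions of spacelike momenta.
Proposition~\ref{softprop} provides less, because the region recedes to infinity as
the energy of $\Phi$ grows. We shall see that it is nevertheless sufficient. The
tool is a support property of causal distributions, of the kind known from the
Jost-Lehmann-Dyson representation,\cite{JLD} for which we give a direct proof.

In a fixed Lorentz frame, write $k_\pm:=k^0\pm k^1$, so that
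$k^2=k_+k_- -|k_\perp|^2$ with $k_\perp\in\R^{d-2}$.

\begin{lemm} \label{slablemma}
Let $v\in\Sch'(\R^d)$ be such that $\check v(\xi):=\int e^{ik\cdot\xi}v(k)\,dk$
vanishes for $\xi^2<0$, and let $\supp v\subset\{k^2\geq-c\}$ for some $c>0$.
Suppose that $k_\perp$ is bounded on $\supp v\cap\{k_+\in I\}$ for some nonempty open
interval $I$. Then $v=0$.
\end{lemm}

\begin{proof}
Let $\kappa$ be a bound for $|k_\perp|$ on the set named, with $\kappa^2\geq c+1$.
For $f\in C_c^\infty(\{|k_\perp|>\kappa\})$, put
$v_f(k_+,k_-):=\int f(k_\perp)v(k)\,dk_\perp$. This distribution vanishes for
$k_+\in I$, and also for $k_+k_-<1$. Its Fourier transform
$\check v_f(\xi_+,\xi_-)$ vanishes for $\xi_+\xi_-<0$. Note that $\xi_-$ is the
variable dual to $k_+$, and $\xi_+$ the one dual to $k_-$.

Smear $\check v_f$ in $\xi_+$ with a test function of compact support in
$(0,\infty)$ or in $(-\infty,0)$. The result is a tempered distribution in $\xi_-$
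which is supported on a half-line. Its Fourier transform in $k_+$ is thus the
boundary value of a function holomorphic in a half-plane. It vanishes on $I$, and
hence everywhere. Therefore $\check v_f$ is supported on the line $\xi_+=0$. Having
finite order, it is annihilated by a power of $\xi_+$.

It follows that $v_f$, smeared in $k_+$ with any test function of compact support,
is a polynomial in $k_-$. This polynomial vanishes near $k_-=0$, because $v_f=0$
for $k_+k_-<1$. So $v_f=0$, and $v$ has support in $\{|k_\perp|\leq\kappa\}$.

Finally, smear $\check v$ in $(\xi_+,\xi_-)$ with a test function of compact support.
We obtain a distribution on $\R^{d-2}$ which has compact support, and whose Fourier
transform has compact support too. Since $d\geq3$, it is zero.
\end{proof}

\begin{prop} \label{cnumberprop}
Let the fields $\phi$ and $\psi$ both satisfy the conclusion of
Proposition~\ref{softprop}. Then $[\phi_a(f),\psi_b(f')]$ is a multiple of the
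identity for all $a,b$ and all test functions $f,f'$.
\end{prop}

\begin{proof}
Fix $\Psi\in\Dom_c$, and consider
\begin{equation}
  V(r,k) := \skp{\Psi}{[\tilde\phi_a(r-k),\tilde\psi_b(k)]\,\Omega}.
\end{equation}
In each of the two terms of the commutator, the field next to $\Omega$ carries a
momentum in $\Vp$. The other field can be moved onto $\Psi$ as its adjoint. Hence,
with a constant $c$ depending on $\Psi$,
\begin{equation} \label{Vsupport}
  k^2\geq-c \quad\text{and}\quad (r-k)^2\geq-c \qquad\text{on } \supp V .
\end{equation}
Moreover, $r\in\Vp$ on $\supp V$.

Let $\bar r\in\Vp\setminus\{0\}$. Choose the spatial axes such that $\bar r_+>0$, and
put $\ell:=\bar r_+/4$. For $\beta\in C_c^\infty(\{r_+>3\ell\})$, define
$v(k):=\int\beta(r)V(r,k)\,dr$. Since
\begin{equation}
  \skp{\Psi}{[\phi_a(x),\psi_b(x+\xi)]\,\Omega}
  = \int e^{ir\cdot x+ik\cdot\xi}\,V(r,k)\,dr\,dk ,
\end{equation}
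locality implies $\check v(\xi)=0$ for $\xi^2<0$.

Now let $(r,k)\in\supp V$ with $r\in\supp\beta$ and $\ell<k_+<2\ell$. Then
$r_+-k_+>\ell$, and the second inequality in \eqref{Vsupport} gives
$k_-\leq r_-+c/\ell$. The first one then yields
\begin{equation}
  |k_\perp|^2 \leq c+k_+k_- \leq c+2\ell\,(|r_-|+c/\ell).
\end{equation}
The right-hand side is bounded on $\supp\beta$. Lemma~\ref{slablemma} shows that
$v=0$. As $\bar r$ and $\beta$ were arbitrary, $V$ is supported in $\{r=0\}$.

This holds for all $\Psi$ in the dense set $\Dom_c$. The vector
$[\phi_a(f),\psi_b(f')]\Omega$ therefore has its momentum support at the origin, so
it is a multiple of $\Omega$. For $f,f'$ of compact support the assertion follows
from (RS), and it extends to all test functions by continuity.
\end{proof}

Together, Propositions~\ref{softprop} and~\ref{cnumberprop} prove our main result.

\begin{thm} \label{mainthm}
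In a Wightman theory in $d\geq3$ space-time dimensions, every field with an algebraic
commutator is a generalized free field, and the commutator of any two such fields is
a multiple of the identity. Consequently, if $\phi$ is not a generalized free field,
the joint spectrum of $W^2$ and $P^2$ on $\Kom_\phi$ is not contained in any
algebraic curve.
\end{thm}

Conversely, a generalized free field has $\Kom_\phi\subset\mathbb{C}\Omega$, so it
satisfies Definition~\ref{algdef} with $Q(w,s)=s$.

For $d=4$, a fixed spin $j$ corresponds to the curve $w=j(j+1)s$, a fixed mass $m$
to $s=m^2$, and a polynomial Regge trajectory $j=\alpha(m^2)$ to
$w=\alpha(s)(\alpha(s)+1)s$. A finite union of such curves is again algebraic.
Hence it cannot support the commutator of any field other than a generalized free
one.

\section{Lie fields} \label{liesec}

It remains to relate Definition~\ref{algdef} to commutation relations such as
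\eqref{liefield}. For this purpose we determine how the Casimir operators act on the
vectors created by a single field.

\begin{lemm} \label{fieldlemma}
For every field $\chi$ there is a nonzero polynomial $Q_\chi$, depending only on the
equivalence class of its Lorentz representation, such that
$Q_\chi(W^2,P^2)\,\chi_j(f)\,\Omega=0$ for all $j$ and $f$.
\end{lemm}

\begin{proof}
Write $\chi[h]=\sum_j\chi_j[h_j]$. On the vectors $\chi[h]\Omega$, the generator
$P_\mu$ acts by multiplying $h$ with $p_\mu$, and $M_{\mu\nu}$ acts as an orbital term
plus a constant matrix. The orbital terms cancel in $W_{\lambda\mu\nu}$, as in
Lemma~\ref{pdelemma}. Thus $W^2\chi[h]\Omega=\chi[Bh]\Omega$, where $B(p)$ is a
matrix of polynomials. Since $W^2$ is Lorentz invariant, $B(\Lambda p)$ is similar to
$B(p)$. The coefficients of $\det(w-B(p))$ are therefore invariant polynomials in
$p$, that is, polynomials in $p^2$. Define $Q_\chi(w,p^2):=\det(w-B(p))$. The claim
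follows from the Cayley-Hamilton theorem.
\end{proof}

Let $\mathcal{X}$ be a set of fields of the theory in which only finitely many
inequivalent Lorentz representations occur. Denote by $\Hil_{\mathcal{X}}$ the closed
linear span of $\Omega$ and the vectors $\chi_j(f)\Omega$, $\chi\in\mathcal{X}$. Let
$Q$ be the product of $s$ and the finitely many distinct polynomials $Q_\chi(w,s)$,
and let $\overline{Q}$ have the complex conjugate coefficients.

By the lemma, $\overline{Q}(W^2,P^2)\Psi$ is orthogonal to $\Hil_{\mathcal{X}}$ for
every $\Psi\in\Dom$. It follows that $Q(W^2,P^2)$ annihilates
$\Dom\cap\Hil_{\mathcal{X}}$. So every field with
$\Kom_\phi\subset\Hil_{\mathcal{X}}$ has an algebraic commutator. For a system of Lie
fields, taken as usual to be closed under adjoints, this inclusion results from
applying \eqref{liefield} to the vacuum. Theorem~\ref{mainthm} now gives the answer
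to Greenberg's question.

\begin{thm} \label{liethm}
Let $d\geq3$, and let $\mathcal{X}$ be a set of fields with finitely many
inequivalent Lorentz representations. Every field $\phi$ with
$\Kom_\phi\subset\Hil_{\mathcal{X}}$ is a generalized free field. In particular, in
any finite system of Bose and Fermi Wightman fields which satisfies
\eqref{liefield}, all commutators are multiples of the identity.
\end{thm}

The fields in $\mathcal{X}$ need not close among themselves, and $\phi$ need not be
one of them. The theorem therefore also applies to nonlinear relations in which
finitely many composite fields appear on the right-hand side of \eqref{liefield}.
The meaning given to the integral in \eqref{liefield} is immaterial, provided that on
the vacuum it is a weak limit of smeared fields.

There is also a consequence for nets of local algebras. Bostelmann\cite{Bos05} showed
that, under a microscopic phase space condition, the pointlike fields of a net which
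obey polynomial energy bounds form an increasing union of finite-dimensional spaces
$\Phi_\gamma$. Each of these is invariant under Lorentz transformations and adjoints,
and satisfies the Wightman axioms on the subspace it generates from the vacuum. Let
$d \geq 3$, and let $\phi$ be a multiplet in $\Phi_\gamma$ which is not a generalized
free field. By Theorem~\ref{liethm}, its commutator cannot be expressed linearly
through the fields in $\Phi_{\gamma'}$, however large $\gamma'$ is chosen and whatever
kernels are admitted.

\section{Conclusions and Outlook} \label{outlooksec}

We have found a dichotomy for Wightman fields in more than two dimensions. Either the
commutator of a field with its adjoint is a multiple of the identity, or the states
it creates from the vacuum obey no polynomial relation between mass and spin. Models
with positive metric and positive energy thus cannot be obtained from commutation
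relations which close on finitely many fields, apart from the generalized free ones.
This removes the restriction to scalar fields from Baumann's theorem, and it removes
the need for a Lie algebra as well.

Two questions are not answered here. First, the proof requires one polynomial for all
masses. It does not decide whether a nontrivial commutator can contain only finitely
many spins in each bounded mass interval, with the number of trajectories growing
without limit. The equation \eqref{pde} would then have to be replaced by one of
infinite order. Second, we have not classified Lie fields in two dimensions, where
$W^2$ vanishes identically and our condition carries no information.

\appendix*

\section{Two examples}

The following known models show that the hypotheses on the dimension and on the
Lorentz representations cannot be omitted.

\subsection*{Chiral currents}

In $d=2$, the currents of a multiplet of free chiral Fermi fields depend on one light
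ray coordinate $x_-$ only. For a nonabelian symmetry group with structure constants
$f^{abc}$, they satisfy
\begin{equation}
  [J^a(x_-),J^b(y_-)] = i\sum_c f^{abc}J^c(x_-)\,\delta(x_--y_-)
  + i\kappa\,\delta^{ab}\,\delta'(x_--y_-)
\end{equation}
with a real constant $\kappa$. They are Lie fields, but not generalized free fields.
Accordingly, Lemma~\ref{positivelemma} is false for $d=2$. Any nonnegative Schwartz
function of $x_-$ satisfies its hypotheses, and \eqref{speed} holds with equality.

\subsection*{Bilinears of a free field}

Let $\varphi$ be a free real scalar field of mass $m>0$ in $d\geq3$ dimensions, with
$[\varphi(x),\varphi(y)]=D(x-y)$, and let $\phi={:}\varphi^2{:}$. This is not a
generalized free field. Up to a multiple of the identity,
\begin{equation}
  [\phi(x),\phi(y)] = 4\,D(x-y)\,{:}\varphi(x)\varphi(y){:}\; ,
\end{equation}
so $\Kom_\phi$ is contained in the sum of the vacuum and two-particle spaces.

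Let $\mathcal{X}$ consist of all tensor fields
${:}\partial^\alpha\varphi\,\partial^\beta\varphi{:}$. The two-particle wave functions
which they create are symmetric polynomials in $p_1,p_2$, multiplied by test functions
of $p_1+p_2$. On the mass shell, a bound on $p_1+p_2$ confines $(p_1,p_2)$ to a compact
set. By the Stone-Weierstrass theorem, these wave functions are total in the
two-particle space. Hence $\Kom_\phi\subset\Hil_{\mathcal{X}}$, and
Theorem~\ref{liethm} fails if infinitely many Lorentz representations are allowed. In
the same way, bilocal fields such as ${:}\varphi(x)\varphi(y){:}$ do close into Lie
algebras in higher dimensions.\cite{BNRT08}

\end{document}
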